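\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Rep}{\mathcal R\mathit{ep}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ad}{\operatorname{ad}}

\title{Deformation cohomology of free symmetric categories\\ by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davydov and Elbehiry described the deformation cohomology of free symmetric tensor categories on one object as exterior algebras.
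Here we give a short proof. Summation over subsets splits the deformation complex into complexes of equivariant cochains on spheres, and evaluation at the generator identifies the cohomology ring.
The proof covers a generator with scalar endomorphisms in characteristic zero, and a generator with an infinite-dimensional domain of endomorphisms in any characteristic.
We show that the original statements are false in all the other cases they allow.
\end{abstract}

\tableofcontents

\section{Introduction}

First order deformations of the associativity constraint of a tensor category are classified by the third cohomology of its deformation complex, also known as the Davydov-Yetter complex \cite{da,ye}.
A basic example is the free symmetric tensor category $\cS(A)$ on one object with a commutative endomorphism algebra $A$ \cite{dm}. We write $\cS$ for $\cS(k)$, where $k$ is the ground field.

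The purpose of this paper is to give a simpler proof of the main results of Davydov and Elbehiry \cite[theorems 4.10 and 4.14]{de}. We prove that in characteristic zero
$$H^*(\cS)=\Lambda(e_1,e_3,e_5,\ldots),\qquad \deg e_{\ell}=\ell$$
(theorem \ref{main}), and that for an infinite-dimensional domain $A$ over any field
$$H^*(\cS(A))\simeq\Lambda^*(A)$$
(theorem \ref{mainA}).

These hypotheses differ from the ones printed in \cite{de}, and the change is necessary.
The first formula is stated there for a field of odd characteristic. It is false over every field of positive characteristic, since $H^3(\cS)$ is then infinite-dimensional (proposition \ref{charp}).
The second is stated for all domains of dimension greater than one. It is false for every finite-dimensional one (proposition \ref{fin}).
Thus we prove each formula in exactly the cases in which it is true.
Statement numbers and hypotheses refer to the 2019 arXiv version of \cite{de}; we have not compared them with the journal version.

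The proof in \cite{de} filters the deformation complex and computes the associated graded (horizontal) complexes with the help of simplicial cubes. It then shows that the differential of the resulting spectral sequence vanishes, and finds the ring from the graded commutativity of the cup product and a dimension count.
Our observation is that one substitution, summation over subsets, removes the two outer terms of the differential (proposition \ref{split}).
So the deformation complex is itself the product of the horizontal complexes, and there is no spectral sequence to analyse.
The isomorphism on cohomology is evaluation of a cocycle at the generator, which is visibly multiplicative, and the inverse is an explicit formula for cocycles (example \ref{coc}).
The proof of theorem \ref{main} occupies sections \ref{dc}, \ref{sph} and \ref{one}. Beyond normalisation of cochains it uses only the cohomology of a sphere.
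The same argument gives the comparison with the exterior invariants of general linear Lie algebras (theorem \ref{sw}).

The other ingredients are known.
The cohomology of horizontal complexes goes back to Drinfeld \cite[proposition 2.2]{dr}; a concise account in characteristic zero is given by \v Severa and Willwacher \cite{sw}.
We use the familiar interpretation through the Coxeter complex, as does Tamaroff \cite{ta}. His cohomology of bicomodules over the exponential species is defined by a complex of the same shape as ours. Under a projectivity assumption he reduces it to a Koszul complex, whose differential vanishes in the cosymmetric case.
The description of the top horizontal cohomology and the list of contributing conjugacy classes are as in \cite{de}.
Summation over subsets is also a standard device. It underlies the partial permutations of Ivanov and Kerov \cite{ik}, and is related to the cross-effects of $\Gamma$-groups \cite{pi}. Our contribution is its application to the deformation complex, together with the counterexamples.

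All categories and functors are $k$-linear. A domain is a non-zero commutative unital $k$-algebra without zero divisors. We write $t_i=(i,i+1)$ for the neighbouring transpositions in the symmetric group $S_m$.

\section{Deformation cohomology of symmetric tensor functors}\label{dc}

Let $A$ be a commutative algebra. The category $\cS(A)$ has objects $[m]$, $m\geq0$, with $[m]\ot[n]=[m+n]$. The endomorphisms of $[m]$ form the skew group algebra $A^{\ot m}*S_m$, and morphisms between distinct objects are zero.

In this section $F:\cS(A)\to\D$ is a symmetric tensor functor and $Y=F([1])$. We suppress the tensor constraints. Only the identity functor is needed before section \ref{lie}; its cohomology is denoted by $H^*(\cS(A))$.

\subsection{Deformation complex in terms of finite sets}

An $n$-cochain of $F$ is an endomorphism $a_{X_1,\ldots,X_n}$ of $F(X_1\ot\ldots\ot X_n)$, natural in $X_1,\ldots,X_n$. The differential is
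$$(\partial a)_{X_1,\ldots,X_{n+1}}=1\ot a_{X_2,\ldots,X_{n+1}}+\sum_{i=1}^n(-1)^ia_{X_1,\ldots,X_i\ot X_{i+1},\ldots,X_{n+1}}+(-1)^{n+1}a_{X_1,\ldots,X_n}\ot1\ ,$$
and the cup product is the tensor product of endomorphisms.
As for any cosimplicial vector space \cite[sections 8.3 and 8.4]{we}, the cohomology $H^*(F)$ is computed by the {\em normalised} cochains. These are the cochains which vanish when some $X_i$ is the unit object. They form a subalgebra $N^*$.

The symmetry allows us to form $Y^{\ot I}$ for any finite set $I$.
Denote by $C(I)$ the centraliser of the image of $A^{\ot I}$ in $\End_\D(Y^{\ot I})$.
For $J\subset I$ we regard an element of $C(J)$ as an element of $C(I)$ by tensoring it with the identity.
The space $C_m=C(\{1,\ldots,m\})$ is an $S_m$-module under conjugation.
For example, for the identity functor of $\cS$ the space $C(I)$ is the group algebra of permutations of $I$, and a permutation of $J$ is extended to $I$ by fixed points.

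Naturality of $a$ says precisely that $a_{[m_1],\ldots,[m_n]}$ lies in $C_{m_1+\ldots+m_n}$ and is fixed by $S_{m_1}\times\ldots\times S_{m_n}$. So this element can be transported unambiguously to any tuple of disjoint sets of sizes $m_1,\ldots,m_n$.
Thus $N^n$ is the space of families
$$a(I_1,\ldots,I_n)\in C(I_1\sqcup\ldots\sqcup I_n)\ ,$$
indexed by tuples of disjoint non-empty finite sets and compatible with bijections. On such families
\begin{equation}\label{diff}
(\partial a)(I_1,\ldots,I_{n+1})=a(I_2,\ldots,I_{n+1})+(\delta a)(I_1,\ldots,I_{n+1})+(-1)^{n+1}a(I_1,\ldots,I_n)\ ,
\end{equation}
where
$$\delta=\sum_{i=1}^n(-1)^i\delta_i\ ,\qquad(\delta_ia)(I_1,\ldots,I_{n+1})=a(I_1,\ldots,I_i\sqcup I_{i+1},\ldots,I_{n+1})\ .$$

\subsection{Splitting of the deformation complex}

For $b\in N^n$ define $\widehat b\in N^n$ by
$$\widehat b(I_1,\ldots,I_n)=\sum_{\emptyset\neq J_1\subset I_1}\cdots\sum_{\emptyset\neq J_n\subset I_n}b(J_1,\ldots,J_n)\ .$$

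\begin{prop}\label{split}
The map $b\mapsto\widehat b$ is an isomorphism of complexes $(N^*,\delta)\to(N^*,\partial)$.
\end{prop}
\begin{proof}
The map is bijective by inclusion-exclusion: its inverse is the same sum with the signs $(-1)^{\sum_i|I_i\setminus J_i|}$.

Fix $I_1,\ldots,I_{n+1}$, and let $r_j$ be the value of $\widehat b$ on this tuple with $I_j$ omitted.
A non-empty subset of $I_i\sqcup I_{i+1}$ either meets both sets, or misses $I_i$, or misses $I_{i+1}$. Hence on our tuple
$$\delta_i\widehat b=\widehat{\delta_ib}+r_i+r_{i+1}\ .$$
Substituting in \eqref{diff} we get
$$\partial\widehat b-\widehat{\delta b}=r_1+\sum_{i=1}^n(-1)^i(r_i+r_{i+1})+(-1)^{n+1}r_{n+1}=0\ .\qedhere$$
\end{proof}

The differential $\delta$ does not change the union of the sets, so $(N^*,\delta)$ decomposes according to the size of this union.
For an $S_m$-module $M$, let $K^n(M)$ be the space of equivariant $M$-valued functions on ordered partitions $(I_1,\ldots,I_n)$ of $\{1,\ldots,m\}$ into non-empty blocks. Equip $K^*(M)$ with the differential $\delta$. Then
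\begin{equation}\label{prod}
(N^*,\delta)=\prod_{m\geq0}K^*(C_m)\ .
\end{equation}
The factors are the horizontal complexes of \cite{de}.

The complex $K^*(M)$ ends in degree $m$. Evaluation at $(\{1\},\ldots,\{m\})$ identifies $K^m(M)$ with $M$. Similarly $K^{m-1}(M)=\bigoplus_iM^{t_i}$, where $i$ is the position of the two-element block, and $\delta$ is the alternating sum of the inclusions. Therefore
$$H^m(K^*(M))=\overline M\ ,\qquad\text{where}\quad\overline M=M\Big/\sum_{i=1}^{m-1}M^{t_i}\ .$$
If $\operatorname{char}k\neq2$, then $M^{t_i}=(1+t_i)M$. In this case $\overline M$ is the largest quotient of $M$ on which $S_m$ acts by the sign.
The tensor product of endomorphisms makes $\overline C_*=\bigoplus_m\overline C_m$ a graded algebra.

\begin{thm}\label{dec}
Over any field
$$H^n(F)\simeq\prod_{m\geq n}H^n(K^*(C_m))\ .$$
The projection to the factor $m=n$ is the evaluation $a\mapsto a_{[1],\ldots,[1]}$ of normalised cocycles. It is a surjective homomorphism of graded algebras
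$$\ev:H^*(F)\to\overline C_*\ .$$
\end{thm}
\begin{proof}
The decomposition follows from proposition \ref{split} and \eqref{prod}. The projection is the evaluation because $b$ and $\widehat b$ agree on tuples of one-element sets. It is multiplicative because both products are the tensor product.
\end{proof}

\begin{example}\label{coc}
Let $z\in C_n=K^n(C_n)$. The corresponding cocycle of $F$ is
$$\widehat z(I_1,\ldots,I_n)=\sum_{i_1\in I_1,\ldots,i_n\in I_n}z_{i_1\ldots i_n}\ ,$$
where $z_{i_1\ldots i_n}$ is $z$ acting in the factors $i_1,\ldots,i_n$. Its evaluation is the class of $z$ in $\overline C_n$.
\end{example}

\section{Free symmetric categories}

Here we find when the evaluation is injective, and compute its target.

\subsection{Complexes of ordered partitions}\label{sph}

\begin{lem}\label{sphere}
Let $M$ be an $S_m$-module. The complex of all $M$-valued functions on ordered partitions of $\{1,\ldots,m\}$ has cohomology only in degree $m$. If $\operatorname{char}k=0$, the same holds for $K^*(M)$.
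\end{lem}
\begin{proof}
There is nothing to prove for $m\leq1$. For $m\geq2$ encode $(I_1,\ldots,I_n)$ by the chain
$$I_1\ \subset\ I_1\sqcup I_2\ \subset\ \ldots\ \subset\ I_1\sqcup\ldots\sqcup I_{n-1}$$
of proper non-empty subsets. Merging $I_i$ with $I_{i+1}$ deletes the $i$-th member of the chain.
Such chains are the $(n-2)$-simplices in the barycentric subdivision of the boundary of an $(m-1)$-simplex.
So, up to the sign of the differential, our complex is the reduced cochain complex of an $(m-2)$-sphere, with degrees raised by two.
In characteristic zero, averaging over $S_m$ makes $K^*(M)$ a direct summand of this complex.
\end{proof}

Together with theorem \ref{dec} this shows that in characteristic zero
\begin{equation}\label{iso}
\ev:H^*(F)\to\overline C_*\quad\text{is an isomorphism of algebras.}
\end{equation}

\subsection{Generator with scalar endomorphisms}\label{one}

For the identity functor of $\cS$ we have $C_m=k[S_m]$. Let $\gamma_\ell=t_1\cdots t_{\ell-1}$ be the long cycle in $S_\ell$, and let $c_\ell$ be its class in $\overline C_\ell$.

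\begin{lem}\label{cyc}
If $\operatorname{char}k\neq2$, then $\overline C_*=\Lambda(c_1,c_3,c_5,\ldots)$.
\end{lem}
\begin{proof}
The space $\overline C_m$ is spanned by permutations, subject to $\sigma\pi\sigma^{-1}=\sgn(\sigma)\pi$.
So the conjugacy class of $\pi$ contributes one basis vector if the centraliser of $\pi$ consists of even permutations, and nothing otherwise.
The centraliser is generated by the cycles of $\pi$ and by involutions exchanging two cycles of equal length. For length $\ell$ their signs are $(-1)^{\ell-1}$ and $(-1)^\ell$.
Thus $\pi$ contributes if and only if its cycles have distinct odd lengths.

The product $c_{\ell_1}\cdots c_{\ell_r}$ is the class of a permutation of cycle type $(\ell_1,\ldots,\ell_r)$. Hence the products with odd $\ell_1<\ldots<\ell_r$ form a basis.
Finally, the $c_\ell$ with odd $\ell$ anticommute, since the permutation exchanging two adjacent blocks of odd size is odd.
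\end{proof}

For odd $\ell$, let $e_\ell\in k[S_\ell]$ be the sum of all $\ell$-cycles, with $\sigma\gamma_\ell\sigma^{-1}$ taken with the coefficient $\sgn(\sigma)$. For example, $e_3=t_1t_2-t_2t_1$. These are the generators used in \cite{de}. We also write $e_\ell$ for the class in $H^\ell(\cS)$ of the cocycle $\widehat{e_\ell}$ of example \ref{coc}.

\begin{thm}\label{main}
If $\operatorname{char}k=0$, then $H^*(\cS)=\Lambda(e_1,e_3,e_5,\ldots)$.
\end{thm}
\begin{proof}
There are $(\ell-1)!$ cycles of length $\ell$ in $S_\ell$, so $\ev(e_\ell)=(\ell-1)!\,c_\ell$. Now apply \eqref{iso} and lemma \ref{cyc}.
\end{proof}

\subsection{Generator with a domain of endomorphisms}

In this section the field is arbitrary. For $a\in A$ write $a^{(i)}\in A^{\ot m}$ for the tensor with $a$ in the $i$-th place and $1$ elsewhere.
An element $\sum_\sigma z_\sigma\sigma$ of $A^{\ot m}*S_m$ belongs to $C_m$ if and only if
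\begin{equation}\label{cen}
\big(a^{(\sigma(i))}-a^{(i)}\big)z_\sigma=0\qquad\text{for all }a,i,\sigma\ .
\end{equation}
The following variant of \cite[lemma 5.8]{de} makes no assumption on zero divisors in $A^{\ot m}$.

\begin{lem}\label{dom}
Let $A$ be an infinite-dimensional domain, and let $z_1,\ldots,z_m\in A^{\ot m}$ satisfy $\sum_ia^{(i)}z_i=0$ for all $a\in A$. Then all $z_i$ vanish.
\end{lem}
\begin{proof}
By symmetry it is enough to treat $z_1$. Choose a finite-dimensional subspace $W\subset A$ such that all $z_i$ lie in $W\ot A^{\ot m-1}$.
Then $a^{(1)}z_1=-\sum_{i>1}a^{(i)}z_i$ also lies there.
If $z_1\neq0$, a suitable linear function on the last $m-1$ factors sends $z_1$ to an element $w\neq0$, and $Aw\subset W$. This is impossible, since $a\mapsto aw$ is injective.
\end{proof}

The next lemma is needed only in positive characteristic.

\begin{lem}\label{ten}
For any vector space $U$, the complex $K^*(U^{\ot m})$ has cohomology only in degree $m$.
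\end{lem}
\begin{proof}
Let $m\geq2$ and choose a basis of $U$. Then $U^{\ot m}=\bigoplus_uM_u$, where $u$ runs over commutative monomials of degree $m$ in the basis, and $M_u$ is spanned by the words with product $u$.
An element of $K^n(M_u)$ is a scalar function on the $S_m$-orbits of pairs (ordered partition, word).
Multiplying the letters in each block identifies these orbits with the factorisations $u=u_1\cdots u_n$ into monomials other than $1$. Merging blocks multiplies adjacent factors.

Encode a factorisation by the chain of divisors $u_1,\ u_1u_2,\ \ldots,\ u_1\cdots u_{n-1}$.
As in lemma \ref{sphere}, $K^*(M_u)$ becomes the shifted reduced cochain complex of the poset of divisors of $u$ other than $1$ and $u$.
If $u$ is square-free, this poset gives the same sphere as before.
Otherwise let $\rad(v)$ be the product of the distinct letters of $v$. Then $\rad(u)$ belongs to the poset, and $v\geq\rad(v)\leq\rad(u)$ for all $v$.
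Comparable order preserving maps are homotopic \cite[1.3]{qu}, so the poset is contractible.
\end{proof}

\begin{thm}\label{mainA}
Let $A$ be an infinite-dimensional domain over any field. Then $H^1(\cS(A))=A$, and the cup product gives an isomorphism $\Lambda^*(A)\simeq H^*(\cS(A))$.
\end{thm}
\begin{proof}
By \eqref{cen} and lemma \ref{dom} we have $z_\sigma=0$ for $\sigma\neq1$, so $C_m=A^{\ot m}$.
By theorem \ref{dec} and lemma \ref{ten} the evaluation is an isomorphism.
The symmetric tensors in $A\ot A$ are spanned by the $a\ot a$. Hence $\overline C_*$ is the quotient of the tensor algebra by the relations $a\ot a=0$, which is $\Lambda^*(A)$.
\end{proof}

\subsection{The remaining cases}

Here we show that the hypotheses of theorems \ref{main} and \ref{mainA} cannot be relaxed to those of \cite{de}. Note that $\Lambda(e_1,e_3,\ldots)$ is one-dimensional in degree three.

\begin{prop}\label{charp}
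If $\operatorname{char}k=p>0$, then $H^3(\cS)$ is infinite-dimensional.
\end{prop}
\begin{proof}
By theorem \ref{dec} it is enough to show that $H^3(K^*(k[S_m]))\neq0$ whenever $m\geq3$ is a power of $p$.
Let $T^*$ be the complex of all scalar functions on ordered partitions of $\{1,\ldots,m\}$. Let $Z$ be the group generated by $\gamma=\gamma_m$, which is also the centraliser of $\gamma$.
The span of the $m$-cycles is a direct summand of the $S_m$-module $k[S_m]$. Taking the coefficient of $\gamma$ identifies the corresponding summand of $K^*(k[S_m])$ with $(T^*)^Z$.

The group $Z$ fixes no ordered partition into two blocks, so all its orbits on such partitions have length divisible by $p$.
Hence there is $v\in T^2$ with $v(\gamma x)=v(x)+1$ for all $x$.
The constants in $T^2$ are exactly the coboundaries, so $\delta v$ is a $Z$-invariant $3$-cocycle.
Suppose that $\delta v=\delta v'$ with $v'$ invariant. By lemma \ref{sphere} we have $H^2(T^*)=0$, so $v-v'$ is constant. Then $v$ is invariant, a contradiction.
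\end{proof}

A finite-dimensional domain $A$ is a field, and $\Lambda^\ell(A)=0$ for $\ell>\dim A$.

\begin{prop}\label{fin}
If $A$ is a finite field extension of $k$, then $H^\ell(\cS(A))\neq0$ for all odd $\ell\geq3$.
\end{prop}
\begin{proof}
Let $D$ be the space of $z\in A^{\ot\ell}$ with $a^{(i)}z=a^{(j)}z$ for all $a,i,j$.
An isomorphism of $A$-modules $A\simeq A^*$ identifies $A^{\ot\ell}$ with the $\ell$-linear forms on $A$, and $D$ with the forms $\varphi(a_1\cdots a_\ell)$, $\varphi\in A^*$.
So $D$ is non-zero and $S_\ell$ acts on it trivially.
By \eqref{cen} the module $C_\ell$ has a direct summand $D\ot L$, where $L$ is the span of the $\ell$-cycles.

The centraliser of $\gamma_\ell$ is even, so the linear function $\sigma\gamma_\ell\sigma^{-1}\mapsto\sgn(\sigma)$ on $L$ is well defined. It vanishes on $L^{t_i}$, because $t_i$ permutes the $\ell$-cycles without fixed points and changes the sign of the function.
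Thus $\overline L\neq0$, and so $\overline C_\ell\neq0$. The evaluation is surjective by theorem \ref{dec}.
\end{proof}

\begin{remark}
The corresponding gaps in \cite{de} are the passage to $S_n$-invariants in proposition 4.6, which is not exact in positive characteristic, and a cancellation in $A^{\ot n}$ in lemma 4.11.
In odd characteristic, theorem \ref{dec} and lemma \ref{cyc} still give a surjection $H^*(\cS)\to\Lambda(c_1,c_3,\ldots)$. Its kernel in degree $n$ is $\prod_{m>n}H^n(K^*(k[S_m]))$.
\end{remark}

\section{Representations of general linear Lie algebras}\label{lie}

Here $\operatorname{char}k=0$, and $V$ is a vector space of finite dimension $d\geq1$. For a commutative algebra $A$ put $\g=\gl(V)\ot A$. The Schur-Weyl functor $SW:\cS(A)\to\Rep(\g)$ sends $[1]$ to $Y=V\ot A$. Applying $SW$ to cochains of $\cS(A)$, and restricting cochains of $\Rep(\g)$ along $SW$, gives homomorphisms
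$$H^*(\cS(A))\ \xrightarrow{\ \alpha\ }\ H^*(SW)\ \xleftarrow{\ \beta\ }\ H^*(\Rep(\g))\ .$$

We use two known facts. The first is that each class in $H^m(\Rep(\g))$ is represented by the action of a unique $\g$-invariant antisymmetric tensor in $\g^{\ot m}$ \cite{da}.
This also follows from lemma \ref{sphere}. Indeed, the normalised $n$-cochains of $\Rep(\g)$ are the invariants in the $n$-th tensor power of the augmentation ideal of $U(\g)$. The Poincar\'e-Birkhoff-Witt coalgebra isomorphism $x^{\ot m}\mapsto x^m/m!$ identifies this complex with $\bigoplus_mK^*((\g^{\ot m})^\g)$.

The second fact is classical \cite{ko,it}. Let $x_\ell\in\Lambda^\ell(\gl(V))$ be the image of $\gamma_\ell\in\End(V^{\ot\ell})=\gl(V)^{\ot\ell}$. Then
$$\Lambda^*(\gl(V))^{\gl(V)}=\Lambda(x_1,x_3,\ldots,x_{2d-1})\ ,\qquad x_\ell=0\ \text{ for }\ \ell>2d-1\ .$$

The following contains theorems 5.7 and 5.11 of \cite{de}.

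\begin{thm}\label{sw}
For any commutative algebra $A$, we have $H^*(SW)\simeq\Lambda^*(\g)^\g$, and $\beta$ is an isomorphism.
\newline
If $A=k$, then $\alpha$ sends $e_\ell$ to $(\ell-1)!\,x_\ell$. It is surjective, and its kernel is generated by the $e_\ell$ with $\ell>2d-1$.
\newline
If $A$ is an infinite-dimensional domain, then $\alpha$ is an isomorphism.
\end{thm}
\begin{proof}
The $A^{\ot m}$-linear endomorphisms of $Y^{\ot m}$ form the space $\gl(V)^{\ot m}\ot A^{\ot m}=\g^{\ot m}$. So for the functor $SW$ we have $C_m=(\g^{\ot m})^\g$ and $\overline C_*=\Lambda^*(\g)^\g$. The description of $H^*(SW)$ is now \eqref{iso}.
The action of an invariant antisymmetric tensor, evaluated at $(Y,\ldots,Y)$, is that same tensor. Hence $\beta$ is an isomorphism.

The map $\alpha$ commutes with evaluation. For $A=k$ it therefore sends $c_\ell$ to $x_\ell$, and the second claim follows from theorem \ref{main}.

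Let $A$ be an infinite-dimensional domain. An invariant $u\in\gl(V)^{\ot m}\ot A^{\ot m}$ satisfies $\sum_ia^{(i)}\ad_x^{(i)}u=0$ for all $x\in\gl(V)$ and $a\in A$, where $\ad_x^{(i)}$ acts in the $i$-th factor $\gl(V)$.
Lemma \ref{dom}, applied to each coordinate, gives $\ad_x^{(i)}u=0$ for all $i$ and $x$.
So $C_m=1\ot A^{\ot m}$, and $SW$ maps the centralisers of $\cS(A)$ isomorphically onto these spaces. Hence $\alpha$ is an isomorphism.
\end{proof}

\end{document}
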